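\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PD}{{\rm PD}}
\newcommand{\mlt}{{\rm mlt}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mat}{\operatorname{Mat}}

\title{Maximum likelihood thresholds for matrix normal graphical models via disjoint paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many samples are needed for likelihood inference when the concentration matrix is a Kronecker product and each factor is constrained by a graph. For every pair of directed graphs, and hence every pair of decomposable graphs, we give an exact rank criterion for almost sure boundedness of the likelihood, and a combinatorial formula that determines the threshold to within one sample. We obtain exact closed formulas when one factor is diagonal, and for large banded and autoregressive models. In general, deciding whether one sample is too few is NP-complete. The main tools are generic stability and a degeneration of subspace arrangements to flags.
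\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Gaussian model with many variables can be fitted to few observations only if its covariance is structured. Two kinds of structure are especially common. A graphical model restricts which variables interact directly. A matrix normal model arranges the variables in a $p\times q$ array and takes the concentration matrix to be the Kronecker product of a row factor and a column factor. For either kind, one wants to know the {\em maximum likelihood threshold}: the sample size from which the likelihood is almost surely bounded, or from which a Maximum Likelihood Estimate (MLE) almost surely exists.

Each structure has been studied extensively on its own. The threshold of a decomposable graph is its clique number \cite{Lauritzen}. For a directed graph, possibly with cycles, the threshold for boundedness is one more than the largest in-degree \cite{DFKP}. For other undirected graphs, the question leads to rigidity theory \cite{Uhler,GS,BDGNST}. For matrix normal models, bounds and special cases were obtained in \cite{Ros,ST,DKH,AKRS}. Derksen and Makam \cite{DM} then proved that the likelihood of $m$ samples is almost surely bounded exactly when $p^2+q^2-mpq$ is nonpositive or equals $\gcd(p,q)^2$, and that in these cases an MLE almost surely exists. They also settled the case where one factor is diagonal and the other is unrestricted. Franks and Makam \cite{FM} treated the related problem for star quivers, in which one factor is block diagonal.

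In applications the two structures are often combined, with one graph on the rows and another on the columns. These {\em matrix normal graphical models} have a large literature, e.g., \cite{WW,YL,LT,Zhou}, and are used with as little as one observation. To our knowledge, their thresholds were known only in cases covered by the results above, which exclude even two autoregressive factors. The methods of \cite{AKRS,DM,FM} need each factor to be the orbit of a reductive group, and this fails already for a path on three vertices.

\subsubsection*{\bf Summary of results}
For arbitrary directed row and column graphs, we characterize almost sure boundedness of the likelihood by a rank condition. We then show that a count of disjoint paths determines the threshold to within one sample, and give closed formulas for the standard families. Three phenomena appear that are absent from directed acyclic models and from unrestricted matrix normal models. Two graphs that each need one sample can together need arbitrarily many. An almost surely bounded likelihood can fail to attain its supremum with positive probability. Finally, the threshold is NP-hard to compute.

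\subsection{The models}
Let $G$ be a directed graph on $[p]=\{1,\dots,p\}$. Directed cycles are allowed, but loops are not. Write $\pa(i)$ for the set of parents of $i$, and $E_i$ for the span of the coordinate vectors $e_x$ with $x\in\pa(i)$. Let $\PD_p$ be the cone of real positive definite $p\times p$ matrices. The concentration matrices of the linear structural equation model of $G$ form the cone
$$
\PD(G)=\Big\{\sum_{i=1}^p c_iu_iu_i^\top\ \Big|\ c_i>0,\ u_i\in e_i+E_i\Big\}\cap\PD_p.
$$
If $G$ is an {\em undirected} graph, then $\PD(G)$ denotes instead the cone of positive definite matrices whose off-diagonal entries vanish at the non-edges. A decomposable undirected graph has the same model as the acyclic graph obtained by orienting it along a perfect ordering \cite{Lauritzen}. So all our results on directed graphs apply to decomposable graphs. Graphs are directed unless we say otherwise.

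Let $H$ be a second graph, on $[q]$. The matrix normal graphical model is
$$
\mathcal M(G,H)=\{A\otimes B\ |\ A\in\PD(G),\ B\in\PD(H)\}.
$$
We take the mean to be zero. Up to a constant, the log-likelihood of $Y=(Y_1,\dots,Y_m)\in\Mat_{p,q}^m(\R)$ is
$$
l_Y(A,B)=\frac m2\big(q\log\det A+p\log\det B\big)-\frac12\varphi_Y(A,B),\qquad
\varphi_Y(A,B)=\sum_{\nu=1}^m\Tr(AY_\nu BY_\nu^\top).
$$
Let $\mlt_b(G,H)$ be the least $m_0\geq1$ such that, for all $m\geq m_0$, the function $l_Y$ is bounded above for Lebesgue almost every $Y$. Define $\mlt_e(G,H)$ in the same way, with existence of an MLE in place of boundedness. Clearly $\mlt_b\leq\mlt_e$.

\subsection{Main results}
For $I\subseteq[p]$ and $i\in I$, let $\rho_i=\rho_i(I)$ be the largest number of vertex-disjoint directed paths in $G$ that start outside $I$ and end in $\pa(i)$. A single vertex counts as a path. For $J\subseteq[q]$ and $j\in J$, define $\sigma_j=\sigma_j(J)$ in the same way using $H$. For nonempty $I$ and $J$, put
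$$
\theta(I,J)=\min_{\substack{\emptyset\neq I'\subseteq I\\ \emptyset\neq J'\subseteq J}}\
\frac{\sum_{i\in I'}\rho_i(I)+\sum_{j\in J'}\sigma_j(J)}{|I'|\,|J'|}.
$$
We call a pair $(I,J)$ of nonempty sets {\em large} if $|I|/p+|J|/q>1$, and {\em weakly large} if $|I|/p+|J|/q\geq1$. Let $\tau$ be the maximum of $\lfloor\theta(I,J)\rfloor$ over large pairs, and $\tau^+$ the maximum over weakly large pairs.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be any directed graphs.
\begin{enumerate}
\item We have $\tau\leq\mlt_b(G,H)\leq\tau+1$.
\item If $G$ and $H$ are acyclic, then $\mlt_e(G,H)\leq\tau^++1$. If moreover $\gcd(p,q)=1$, then $\mlt_e(G,H)=\mlt_b(G,H)$.
\end{enumerate}
\end{theorem}

Both values in (1) occur (Example~\ref{ex:both}), and the exact criterion of Theorem~\ref{thm:rank} decides between them. Without the assumption on $\gcd(p,q)$, the two thresholds can differ (Example~\ref{ex:noMLE}).

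In many cases the answer simplifies. For $n\geq1$, let $\kappa_G(n)$ be the least size of a set $S\subseteq[p]$ such that $\rho_i([p]\setminus S)\geq n$ for all $i\notin S$. The set $S=[p]$ always qualifies.

\begin{theorem}\label{thm:diag}
If $\kappa_G(ms)<ps/q$ for some $s\in[q]$, then $\mlt_b(G,H)>m$ for every $H$. If $H$ has no edges, the converse holds. In particular, if $H$ has no edges and $G$ is acyclic with sorted in-degrees $d_1\leq\dots\leq d_p$, then
$$
\mlt_b(G,H)=\max_{1\leq s\leq q}\left\lceil\frac{d_{\lceil ps/q\rceil}+1}{s}\right\rceil.
$$
\end{theorem}

For $q=1$ this is the classical value $d_p+1$. For the complete graph, where $d_i=i-1$, it is the value $\lceil p/q\rceil$ found in \cite{DM}.

We say that $G$ is {\em $k$-rooted} if $\kappa_G(n)\leq n$ for $1\leq n\leq k$. By Lemma~\ref{lem:kappa}, this holds for every acyclic graph with in-degrees $0,1,\dots,k-1,k,\dots,k$. Examples are the {\em band of order $k$}, in which the parents of a vertex are its $k$ predecessors (as far as they exist), all $k$-trees, and the nearest neighbor graphs of Vecchia \cite{Vecchia}. It also holds for every strongly $k$-connected graph.

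\begin{theorem}\label{thm:sparse}
Let $p\geq q$. Suppose the in-degrees are at most $k$ in $G$ and at most $k'$ in $H$. Then $\mlt_b(G,H)\leq k+1$. If $p\geq k(k'+2)$, then:
\begin{enumerate}
\item $\mlt_b(G,H)\leq\min\{k+1,\lceil p/q\rceil\}$, with equality if $G$ is $k$-rooted;
\item $\mlt_e(G,H)\leq\min\{k+1,\lfloor p/q\rfloor+1\}$ if $p>q$ and both graphs are acyclic.
\end{enumerate}
\end{theorem}

For instance, let $G$ be the band of order $5$ and let $H$ be a directed path on $q=100$ vertices.
\begin{itemize}
\item If $p=100$, then $\mlt_b=1$.
\item If $p=101$, then $\mlt_b=\mlt_e=2$.
\item If $p=250$, then $\mlt_b=\mlt_e=3$.
\item If $p>500$, then $\mlt_b=\mlt_e=6$, exactly as if there were only one column.
\end{itemize}
So the $mq$ observed columns do not behave like $mq$ samples for the row factor.

We also treat undirected graphs that need not be decomposable. The statement uses generic global rigidity (see \cite{CGT}). In $\R^1$ this means $2$-connected, and in $\R^0$ we take it to mean connected.

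\begin{theorem}\label{thm:undirected}
Let $G$ and $H$ be undirected graphs with degrees at most $k$ and $k'$, and let $p>q$.
\begin{enumerate}
\item If $m<p/q$ and $G$ is generically globally rigid in $\R^{m-1}$, then $\mlt_b(G,H)>m$.
\item If $p\geq k(k'+2)$, then $\mlt_b(G,H)\leq\min\{k+1,\lceil p/q\rceil\}$ and $\mlt_e(G,H)\leq\min\{k+1,\lfloor p/q\rfloor+1\}$.
\end{enumerate}
\end{theorem}

Thus one sample never suffices if $p>q$ and $G$ is connected. If $G$ is a square grid with $p\geq16$ vertices, $H$ is a path and $q<p\leq3q$, then $\mlt_b=\lceil p/q\rceil$. For general non-decomposable undirected graphs we obtain only these bounds, and we do not study uniqueness of MLEs.

Our last result shows that no efficiently computable exact formula covers all pairs of graphs, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Given acyclic graphs $G$ and $H$, it is NP-complete to decide whether $\mlt_b(G,H)>1$. This holds even if all in-degrees in $G$ are at most $2$.
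\end{theorem}

\subsection{Organization}
Section~\ref{sec:blocks} relates the likelihood to blocks of zeros in the data. Section~\ref{sec:generic} decides when generic data have such blocks. Section~\ref{sec:paths} compares this criterion with the path count and proves Theorem~\ref{thm:main}. The closed formulas are derived in Section~\ref{sec:formulas}, undirected graphs are treated in Section~\ref{sec:undirected}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Zero blocks and the likelihood}\label{sec:blocks}
In the unrestricted model, the likelihood is unbounded exactly when the bilinear forms $Y_\nu$ all vanish on some $U\times W$ with $\dim U/p+\dim W/q>1$. This combines the results of \cite{AKRS} with King's stability criterion \cite{King}. We prove a substitute that uses no group action.

Throughout, a pair $(I,J)$ consists of nonempty sets, and we write
$$
r=|I|,\qquad s=|J|,\qquad a=p-r,\qquad b=q-s.
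$$
The pair is large if and only if $a<ps/q$, or equivalently $b<qr/p$. We use $E_i$ also for its complexification, and $F_j$ for the corresponding subspaces defined by $H$.

Let $\mathcal U_I$ be the set of complex tuples $u=(u_i)_{i\in I}$ with $u_i\in e_i+E_i$ such that the $u_i$, together with the $e_x$ for $x\notin I$, form a basis of $\C^p$. It is a nonempty Zariski-open subset of an affine space. Let $X_I$ be the Zariski closure, in the Grassmannian, of the set of subspaces spanned by these tuples. It is irreducible. By continuity, it contains the span of {\em every} linearly independent tuple with $u_i\in e_i+E_i$. Define $\mathcal W_J$ and $X'_J$ in the same way using $H$.

\begin{definition}
A {\em zero block of type $(I,J)$} for $Y$ is a pair $(U,W)\in X_I\times X'_J$ with $U^\top Y_\nu W=0$ for all $\nu$. It is {\em regular} if $U$ and $W$ are spanned by real tuples $u\in\mathcal U_I$ and $w\in\mathcal W_J$.
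\end{definition}

\begin{lemma}\label{lem:unbounded}
If $Y$ has a regular zero block of large type, then $l_Y$ is unbounded above.
\end{lemma}

\begin{proof}
For $t\geq1$, put
$$
A_t=t\sum_{i\in I}u_iu_i^\top+\sum_{x\notin I}e_xe_x^\top\in\PD(G),\qquad
B_t=\sum_{j\in J}w_jw_j^\top+t^{-1}\sum_{y\notin J}e_ye_y^\top\in\PD(H).
$$
The coefficient of $t$ in $\varphi_Y(A_t,B_t)$ is $\sum(u_i^\top Y_\nu w_j)^2=0$, so $\varphi_Y(A_t,B_t)$ stays bounded. Meanwhile $q\log\det A_t+p\log\det B_t$ is $(qr-pb)\log t$ plus a constant, and $qr>pb$.
\end{proof}

For the converse, we must identify the directions in which a concentration matrix can degenerate. Let $\mathcal A\subseteq\PD_p$ be a cone. Consider a sequence $A_n\in\mathcal A$ with eigenvalues $\alpha_1\geq\dots\geq\alpha_p$, where we suppress the index $n$, and set $\alpha_{p+1}=0$. Suppose that $\alpha_{r+1}/\alpha_r\to0$ and that the span of the first $r$ eigenvectors converges to $U$. Then we call $U$ a {\em limit subspace} of $\mathcal A$. We say that $\mathcal A$ is {\em controlled by $G$} if the complexification of every limit subspace lies in some $X_I$.

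\begin{lemma}\label{lem:control}
The cone $\PD(G)$ is controlled by $G$.
\end{lemma}

\begin{proof}
The case $r=p$ is trivial. Otherwise write $A_n=\sum_iz_iz_i^\top$, where $z_i$ is a positive multiple of a vector in $e_i+E_i$. With $z_I=\bigwedge_{i\in I}z_i$, the Cauchy--Binet formula gives
$$
\textstyle\bigwedge^rA_n=\sum_{|I|=r}z_Iz_I^\top.
$$
The two largest eigenvalues of this matrix are $\lambda=\alpha_1\cdots\alpha_r$ and $\lambda\alpha_{r+1}/\alpha_r=o(\lambda)$. Taking the trace, we find $I$ with $\|z_I\|^2\geq\lambda/\binom pr$. After passing to a subsequence, $I$ does not depend on $n$. Since $z_Iz_I^\top\preceq\bigwedge^rA_n$, the component of $z_I$ orthogonal to the top eigenvector has squared norm $o(\lambda)$. So $z_I$ and the top eigenvector have the same limit in projective space, namely the Pl\"ucker point of $U$. Hence $U\in X_I$.
\end{proof}

\begin{proposition}\label{prop:bounded}
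Let $\mathcal A\subseteq\PD_p$ and $\mathcal B\subseteq\PD_q$ be nonempty cones controlled by $G$ and $H$.
\begin{enumerate}
\item If $Y$ has no zero block of large type, then $l_Y$ is bounded above on $\mathcal A\times\mathcal B$.
\item If $Y$ has no zero block of weakly large type, and the cones are closed in $\PD_p$ and $\PD_q$, then $l_Y$ attains its maximum on $\mathcal A\times\mathcal B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pair $([p],[q])$ is large, so $Y\neq0$ and $\varphi_Y>0$. If $\det A=\det B=1$, then the maximum of $l_Y(cA,B)$ over $c>0$ is $-\frac{mpq}2\log\varphi_Y(A,B)$ plus a constant. So we consider the infimum of $\varphi_Y$ over pairs of determinant one. We must show that it is positive in (1) and attained in (2).

Take a minimizing sequence $(A_n,B_n)$, with decreasing eigenvalues $\alpha_i,\beta_j$ and orthonormal eigenvectors $f_i,g_j$. Pass to a subsequence along which the eigenvectors converge, and all products $\alpha_i\beta_j$ and all ratios of consecutive eigenvalues converge in $[0,\infty]$. We have
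\begin{equation}\label{eq:phi}
\varphi_Y(A_n,B_n)=\sum_{i,j}\alpha_i\beta_j\sum_\nu(f_i^\top Y_\nu g_j)^2.
\end{equation}
Let $\Delta$ be the set of cells $(\lceil pt\rceil,\lceil q(1-t)\rceil)$ for irrational $t\in(0,1)$. Every $(i,j)\in\Delta$ satisfies $i/p+j/q>1$. As both determinants are one,
\begin{equation}\label{eq:average}
\int_0^1\log\big(\alpha_{\lceil pt\rceil}\beta_{\lceil q(1-t)\rceil}\big)\,dt=0.
\end{equation}
The left side is an average of $\log(\alpha_i\beta_j)$ over $\Delta$, with positive weights independent of $n$.

(1) Suppose the infimum is zero. Let $D$ be the set of cells with $\lim\alpha_i\beta_j>0$. It is closed under decreasing either index, and it meets $\Delta$ by \eqref{eq:average}. So $D$ has a maximal element $(r,s)$ with $r/p+s/q>1$. Maximality gives $\alpha_{r+1}/\alpha_r\to0$ and $\beta_{s+1}/\beta_s\to0$. Hence the limits of $f_1,\dots,f_r$ and of $g_1,\dots,g_s$ span limit subspaces $U$ and $W$. By \eqref{eq:phi}, we have $U^\top Y_\nu W=0$ for all $\nu$. This is a zero block of large type, a contradiction.

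(2) Now let $D$ be the set of cells with $\lim\alpha_i\beta_j=\infty$. Since \eqref{eq:phi} is bounded, each maximal element of $D$ gives a zero block as before. So $D$ has no cell with $i/p+j/q\geq1$. In particular, the products $\alpha_i\beta_j$ are bounded above on $\Delta$. By \eqref{eq:average}, they are also bounded away from zero there.

Suppose $\alpha_{r+1}/\alpha_r\to0$ for some $r<p$, and let $j=\lceil q(1-r/p)\rceil$. Taking $t$ slightly larger than $r/p$ shows that $(r+1,j)\in\Delta$. Therefore $\alpha_r\beta_j\to\infty$, although $r/p+j/q\geq1$. This is impossible. So the condition numbers of the $A_n$ are bounded, and by symmetry so are those of the $B_n$. A subsequence converges in $\mathcal A\times\mathcal B$ to a minimizer.
\end{proof}

If $G$ is acyclic, then $\PD(G)$ is closed in $\PD_p$. Indeed, in a topological order it is defined by the vanishing of certain entries of the Cholesky factor, and that factor is continuous.

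\section{Zero blocks of generic data}\label{sec:generic}
To decide whether generic data have a zero block, we use an incidence variety, as Schofield \cite{Schofield} does for subrepresentations of generic quiver representations. Let
$$
Z=\{(u,w,Y)\in\mathcal U_I\times\mathcal W_J\times\Mat_{p,q}^m(\C)\ |\ u_i^\top Y_\nu w_j=0\text{ for all }i,j,\nu\}.
$$
Express the forms $Y_\nu$ in the bases $(u_i,e_x)_{i\in I,\,x\notin I}$ and $(w_j,e_y)_{j\in J,\,y\notin J}$. The equations then set one block to zero and leave the other entries free. This identifies $Z$, over $\R$, with a Zariski-open subset of an affine space. For $z=(u,w,Y)\in Z$, define the linear map
$$
\Phi_z:\bigoplus_{i\in I}E_i\oplus\bigoplus_{j\in J}F_j\longrightarrow\C^{I\times J\times[m]},\qquad
\Phi_z(\dot u,\dot w)_{ij\nu}=\dot u_i^\top Y_\nu w_j+u_i^\top Y_\nu\dot w_j.
$$

\begin{definition}
The pair $(I,J)$ is {\em $m$-solvable} if $\Phi_z$ is surjective for some $z\in Z$, or equivalently for generic $z\in Z$.
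\end{definition}

Forgetting samples shows that an $m$-solvable pair is $m'$-solvable for $1\leq m'\leq m$.

\begin{proposition}\label{prop:generic}
If $(I,J)$ is $m$-solvable, then every $Y$ in some nonempty Euclidean open subset of $\Mat_{p,q}^m(\R)$ has a regular zero block of type $(I,J)$. Otherwise, almost every real $Y$ has no zero block of type $(I,J)$.
\end{proposition}

\begin{proof}
Let $\pi:Z\to\Mat_{p,q}^m(\C)$ be the projection. The tangent space of $Z$ at $z$ is given by the equations $u_i^\top\dot Y_\nu w_j=-\Phi_z(\dot u,\dot w)_{ij\nu}$. The left sides take arbitrary values as $\dot Y$ varies. So $d\pi_z$ is surjective if and only if $\Phi_z$ is.

If the pair is solvable, then $\Phi_z$ is surjective at a real point, because real points are Zariski dense in $Z$. There the restriction of $\pi$ to real points is a submersion, so its image contains an open set.

If the pair is not solvable, then by generic smoothness $\pi(Z)$ lies in a proper subvariety $V$. All triples $(U,W,Y)$ in which $(U,W)$ is a zero block of type $(I,J)$ for $Y$ form a vector bundle over the irreducible variety $X_I\times X'_J$. The triples that come from $Z$ fill the fibers over a dense subset of the base, so they are dense in this bundle. Hence every $Y$ with such a zero block lies in $V$. The real points of $V$ have measure zero.
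\end{proof}

\begin{theorem}\label{thm:rank}
Let $G$ and $H$ be directed graphs. The likelihood of $m$ samples in $\mathcal M(G,H)$ is almost surely bounded if and only if no large pair is $m$-solvable. If both graphs are acyclic and no weakly large pair is $m$-solvable, then an MLE exists almost surely.
\end{theorem}

\begin{proof}
There are finitely many pairs. Combine Proposition~\ref{prop:generic} with Lemma~\ref{lem:unbounded}, Lemma~\ref{lem:control} and Proposition~\ref{prop:bounded}.
\end{proof}

\section{Disjoint paths}\label{sec:paths}
Fix a pair $(I,J)$. For $u\in\mathcal U_I$ with span $U$, let $L_i$ be the image of $E_i$ in $\C^p/U$. For $w\in\mathcal W_J$ with span $W$, let $L'_j$ be the image of $F_j$ in $\C^q/W$. If $z=(u,w,Y)\in Z$, then $Y$ induces linear maps
\begin{align*}
P&:\C^p/U\to\C^{J\times[m]}, & P(x)_{j\nu}&=x^\top Y_\nu w_j,\\
Q&:\C^q/W\to\C^{I\times[m]}, & Q(y)_{i\nu}&=u_i^\top Y_\nu y.
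\end{align*}
The coordinates on $Z$ from Section~\ref{sec:generic} show that, for fixed $u$ and $w$, every pair of linear maps $(P,Q)$ arises from some $Y$. With the evident placement of indices,
\begin{equation}\label{eq:image}
\operatorname{im}\Phi_z=\sum_{i\in I}e_i\otimes P(L_i)+\sum_{j\in J}e_j\otimes Q(L'_j).
\end{equation}

\subsection{A necessary condition}
The first lemma is the linear representation of strict gammoids \cite{IP,Lindstrom}. We include its short proof.

\begin{lemma}\label{lem:paths}
For all $u\in\mathcal U_I$ and $i\in I$ we have $\dim L_i\leq\rho_i$, with equality for generic $u$.
\end{lemma}

\begin{proof}
By semicontinuity, it suffices to treat generic $u$. Put $S=[p]\setminus I$, and let $C\subseteq[p]$ have $|C|=|S|$. The $e_x$ with $x\in C$ give a basis of $\C^p/U$ exactly when the minor of $u$ on the coordinates outside $C$ is nonzero. The terms of this minor are distinct monomials, indexed by the bijections $f:I\to[p]\setminus C$ with $f(i)\in\{i\}\cup\pa(i)$.

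We claim that such an $f$ exists if and only if there are $|S|$ disjoint paths from $S$ onto $C$. Given $f$, start at each $c\in C$ and iterate $f$ for as long as it is defined. Since $f$ is injective and misses $C$, no vertex is visited twice in total. So these sequences end in $S$, and their reversals are the required paths. Conversely, given the paths, let $f(i)$ be the predecessor of $i$ on its path, and let $f(i)=i$ if $i$ lies on no path.

Any family of disjoint paths starting in $S$ can be completed to $|S|$ such paths without losing an endpoint: shorten each path so that it meets $S$ only at its start, and add the unused vertices of $S$ as trivial paths. Hence a set of coordinate vectors is independent in $\C^p/U$ exactly when its index set is the set of endpoints of disjoint paths starting in $S$. Apply this to subsets of $\pa(i)$.
\end{proof}

\begin{proposition}\label{prop:necessary}
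If $(I,J)$ is $m$-solvable, then $m\leq\theta(I,J)$.
\end{proposition}

\begin{proof}
Project \eqref{eq:image} onto the coordinates in $I'\times J'\times[m]$. Only the summands with $i\in I'$ or $j\in J'$ survive. By Lemma~\ref{lem:paths}, $m|I'||J'|\leq\sum_{i\in I'}\rho_i+\sum_{j\in J'}\sigma_j$.
\end{proof}

Counts of this kind are familiar from bipartite rigidity \cite{KNN} and interference alignment \cite{BCT}, where they are necessary but not always sufficient. Our next goal is to show that here they become sufficient once a single sample is given up.

\subsection{Degeneration to flags}
The arrangement of the subspaces $L_i$ can be complicated. The following lemma replaces it by a flag.

\begin{lemma}\label{lem:flag}
Let $L_i$, $i\in I$, be subspaces of a complex vector space $V$. Let $R_i\subseteq\C^N$ be coordinate subspaces, totally ordered by inclusion, with $\dim R_i\leq\dim L_i$. Then there are linear maps $P_t:V\to\C^N$ such that, for all $i$, each coordinate vector in $R_i$ is a limit as $t\to0$ of vectors in $P_t(L_i)$.
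\end{lemma}

\begin{proof}
Number the coordinates so that $R_i$ is spanned by $e_1,\dots,e_{n_i}$, and let $n=\max_in_i$. Choose generic linear forms $\xi_1,\dots,\xi_n$ on $V$. Then $\xi_1,\dots,\xi_{n_i}$ are independent on $L_i$ for every $i$. Put $P_t(v)=\sum_{c=1}^nt^c\xi_c(v)e_c$. For $c\leq n_i$, there is $v\in L_i$ with $\xi_1(v)=\dots=\xi_{c-1}(v)=0$ and $\xi_c(v)=1$. Then $P_t(t^{-c}v)\to e_c$.
\end{proof}

Call a real matrix {\em ordered} if any two of its rows are comparable entrywise, and so are any two of its columns.

\begin{proposition}\label{prop:sufficient}
Suppose there is an ordered matrix $h\in\{0,1,\dots,m\}^{I\times J}$ with
\begin{equation}\label{eq:h}
\sum_{j\in J}h_{ij}\leq\rho_i\quad(i\in I),\qquad\sum_{i\in I}(m-h_{ij})\leq\sigma_j\quad(j\in J).
\end{equation}
Then $(I,J)$ is $m$-solvable.
\end{proposition}

\begin{proof}
Choose $u$ and $w$ generic, so that $\dim L_i=\rho_i$ and $\dim L'_j=\sigma_j$. Put
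$$
R_i=\operatorname{span}\{e_{j\nu}\ |\ \nu\leq h_{ij}\}\subseteq\C^{J\times[m]},\qquad
R'_j=\operatorname{span}\{e_{i\nu}\ |\ \nu>h_{ij}\}\subseteq\C^{I\times[m]}.
$$
Both families are chains because $h$ is ordered. By \eqref{eq:h}, Lemma~\ref{lem:flag} applies to both, and gives maps $P_t$ and $Q_t$. Let $z_t=(u,w,Y(t))\in Z$ induce these maps. By \eqref{eq:image}, every coordinate vector $e_{ij\nu}$ is a limit of vectors in $\operatorname{im}\Phi_{z_t}$: use the summand for $i$ if $\nu\leq h_{ij}$, and the summand for $j$ otherwise. So $\Phi_{z_t}$ is surjective for small $t\neq0$.
\end{proof}

\begin{proposition}\label{prop:round}
If $\theta(I,J)\geq m+1$, then $(I,J)$ is $m$-solvable.
\end{proposition}

\begin{proof}
Give row $i$ a supply of $\rho_i$ and column $j$ a supply of $\sigma_j$. Give each cell $(i,j)$ a demand of $m+1$, to be met from its own row and column. A set of cells that meets exactly the rows $I'$ and the columns $J'$ has total demand at most $(m+1)|I'||J'|$. By hypothesis, this does not exceed the supply of these rows and columns. So all demands can be met, by the supply--demand theorem \cite{Gale}. In other words, the polytope of real matrices $g\in[0,m+1]^{I\times J}$ with
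$$
\sum_jg_{ij}\leq\rho_i,\qquad\sum_i(m+1-g_{ij})\leq\sigma_j
$$
is nonempty.

Let $g$ minimize $\frac12\sum g_{ij}^2$ on this polytope. The constraints are linear, so there are Lagrange multipliers $x_i$ and $y_j$ for the row and column constraints. Each $g_{ij}$ then minimizes $\frac12\gamma^2+(x_i-y_j)\gamma$ over $\gamma\in[0,m+1]$. Thus $g_{ij}$ is the point of $[0,m+1]$ nearest to $y_j-x_i$. Put
$$
h_{ij}=\min\{\lfloor g_{ij}\rfloor,m\}.
$$
This is a fixed nondecreasing function of $y_j-x_i$, so $h$ is ordered. Moreover $h_{ij}\leq g_{ij}$ and $m-h_{ij}\leq m+1-g_{ij}$. Hence $h$ satisfies \eqref{eq:h}, and Proposition~\ref{prop:sufficient} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\geq\tau+1$, then no large pair is $m$-solvable, by Proposition~\ref{prop:necessary}. If $1\leq m\leq\tau-1$, then some large pair is $m$-solvable, by Proposition~\ref{prop:round}. Now (1) follows from Theorem~\ref{thm:rank}. The bound in (2) follows in the same way. If $\gcd(p,q)=1$, then $r/p+s/q=1$ has no solution in positive integers. So every weakly large pair is large, and Theorem~\ref{thm:rank} gives $\mlt_e=\mlt_b$.
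\end{proof}

\section{Closed formulas and examples}\label{sec:formulas}
\subsection{One diagonal factor}
Recall that a graph is strongly $k$-connected if it has more than $k$ vertices and stays strongly connected after deleting any set of fewer than $k$ vertices.

\begin{lemma}\label{lem:kappa}
If $G$ is acyclic, then $\kappa_G(n)$ is the number of vertices of in-degree less than $n$, and these vertices form a minimizing set. If $G$ is strongly $k$-connected, then $\kappa_G(n)\leq n$ for $n\leq k$.
\end{lemma}

\begin{proof}
By Menger's theorem, $\rho_i([p]\setminus S)\geq n$ exactly when every set $C$ of fewer than $n$ vertices is avoided by some path from $S$ to $\pa(i)$.

Let $G$ be acyclic and let $S$ be the set of vertices of in-degree less than $n$. Every qualifying set contains $S$, since $\rho_i\leq|\pa(i)|$. Conversely, each vertex outside $S$ has a parent outside $C$. Walking backwards from $i\notin S$ along such parents, we eventually reach $S$. This gives the required path.

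Let $G$ be strongly $k$-connected, and let $S$ be any set of $n\leq k$ vertices. Given $i\notin S$ and $C$, pick $x\in S\setminus C$. There is a path from $x$ to $i$ that avoids $C\setminus\{i\}$. Delete its last vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Suppose $\kappa_G(ms)<ps/q$. Let $I$ be the complement of a minimizing set, and let $J$ be any set of $s$ vertices of $H$. This pair is large. The constant matrix $h_{ij}=m$ satisfies \eqref{eq:h}, so the pair is $m$-solvable and $\mlt_b>m$.

Conversely, suppose $H$ has no edges and some large pair $(I,J)$ is $m$-solvable. All $\sigma_j$ vanish. Proposition~\ref{prop:necessary}, with $I'=\{i\}$ and $J'=J$, gives $\rho_i\geq ms$ for every $i\in I$. Hence $\kappa_G(ms)\leq a<ps/q$.

For acyclic $G$, Lemma~\ref{lem:kappa} shows that $\kappa_G(ms)\geq ps/q$ if and only if $d_{\lceil ps/q\rceil}+1\leq ms$. This gives the formula.
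\end{proof}

\subsection{Sparse factors}
\begin{lemma}\label{lem:sparse}
Let $p\geq q$, and let the in-degrees be at most $k$ in $G$ and at most $k'$ in $H$. Suppose $(I,J)$ is $m$-solvable.
\begin{enumerate}
\item If $(I,J)$ is large, then $m\leq k$. If also $p\geq k(k'+2)$, then $m<p/q$.
\item If $(I,J)$ is weakly large and $p>q$, then $m\leq k$. If also $p\geq k(k'+2)$, then $m\leq p/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho_i\leq\min\{k,a\}$ and $\sigma_j\leq\min\{k',b\}$. So Proposition~\ref{prop:necessary} gives
\begin{equation}\label{eq:count}
mrs\leq r\min\{k,a\}+s\min\{k',b\}.
\end{equation}
In case (1) we have $b<qr/p\leq r$, and in case (2) we have $b\leq qr/p<r$. Hence $mrs<rk+rs$, that is, $s(m-1)<k$. In particular $m\leq k$.

Now suppose that $m\geq p/q$ in case (1), or that $m>p/q$ in case (2). If $m=1$, we are in case (1) with $p=q$. An invertible matrix has no zero block with $r+s>p$, so this contradicts Proposition~\ref{prop:generic}. Thus $m\geq2$. In both cases $a<ms$, so \eqref{eq:count} gives $r\leq r(ms-a)\leq sk'$. Therefore
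$$
p=a+r<s(m+k')<k\,\frac{m+k'}{m-1}\leq k(k'+2).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
All upper bounds follow from Lemma~\ref{lem:sparse} and Theorem~\ref{thm:rank}. Suppose $G$ is $k$-rooted, $m\leq k$ and $m<p/q$. Then $\kappa_G(m)\leq m<p/q$, so Theorem~\ref{thm:diag} with $s=1$ gives $\mlt_b>m$.
\end{proof}

\subsection{Examples}
We orient complete graphs from smaller to larger vertices.

\begin{example}[Both values occur]\label{ex:both}
If $H$ has no edges, the proof of Theorem~\ref{thm:diag} shows that $(I,J)$ is $m$-solvable exactly when $m\leq\theta(I,J)$. So $\mlt_b=\tau+1$. Next, let both graphs be complete with $(p,q)=(8,4)$, and let $I$ and $J$ each consist of the last three vertices. This pair is large, with $\rho_i=5$ and $\sigma_j=1$, so $\theta(I,J)=5/3+1/3=2$. Since $\mlt_b=2$ by \cite{DM}, here $\mlt_b=\tau$.
\end{example}

\begin{example}[The two graphs interact]
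Fix $k\geq1$, and put $n=k(k+1)$, $q=kn+1$ and $p=(k+1)q$. Let $G$ consist of $n$ isolated vertices and a band of order $k$, and let $H$ be complete.

If we delete the edges of $G$, then $\mlt_b=1$ by Theorem~\ref{thm:sparse}. If we instead delete the edges of $H$, then $\mlt_b=1$ by Theorem~\ref{thm:diag}. Indeed, $\kappa_G(s)=n+s\geq(k+1)s$ for $s\leq k$, and $\kappa_G(s)=p$ for $s>k$.

However, $\mlt_b(G,H)=k+1$. To see this, let $I$ omit only the first $k$ vertices of the band, and let $J=\{q\}$. This pair is large. We have $\rho_i=k$ on the rest of the band, and $\sigma_q=kn$. So Proposition~\ref{prop:sufficient} applies with $m=k$, taking $h=k$ on the band and $h=0$ on the isolated vertices. The matching upper bound is Theorem~\ref{thm:sparse}.
\end{example}

\begin{example}[Bounded likelihood without an MLE]\label{ex:noMLE}
Let $p=q=3$ and $m=1$. Let $G$ be the path $1\to2\to3$, let $H$ have no edges, and let $Y$ be invertible. Put $K=(YBY^\top)^{-1}$. For fixed $B={\rm diag}(b_1,b_2,b_3)$, the formula for the MLE in a decomposable model \cite{Lauritzen} gives
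$$
\max_{A\in\PD(G)}l_Y(A,B)=c+\tfrac32\log(1-\gamma),\qquad\gamma=\frac{K_{13}^2}{K_{11}K_{33}},
$$
where $c$ depends only on $Y$. So $\mlt_b=1$.

Let $x$ and $y$ be the first and third columns of $Y^{-1}$. On a nonempty open set of data, the ratios $t_j=x_j/y_j$ are positive and distinct. There $1/\gamma=(\sum_j\pi_jt_j)(\sum_j\pi_j/t_j)$, where the probability vector $\pi_j\propto x_jy_j/b_j$ ranges over the open simplex. Move a little mass from the middle value of $t_j$ to the other two, keeping $\sum_j\pi_jt_j$ fixed. By strict convexity of $1/t$, this increases $1/\gamma$. So no MLE exists for these data, and $\mlt_e>\mlt_b$.
\end{example}

\section{Undirected graphs}\label{sec:undirected}
For an undirected graph $G$, let $G^{\leftrightarrow}$ be the directed graph that contains both orientations of every edge.

\begin{lemma}\label{lem:square}
The cone $\PD(G)$ is controlled by $G^{\leftrightarrow}$.
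\end{lemma}

\begin{proof}
If $A\in\PD(G)$, then $A^2=\sum_i(Ae_i)(Ae_i)^\top$ lies in $\PD(G^{\leftrightarrow})$. Squaring preserves the eigenvectors, the order of the eigenvalues and the condition $\alpha_{r+1}/\alpha_r\to0$. Now apply Lemma~\ref{lem:control}.
\end{proof}

For the lower bound we use positive semidefinite stress matrices, as was done for a single graph in \cite{BDGNST}. We need the following consequence of the main theorem of \cite{CGT}.

\begin{theorem}[Connelly, Gortler and Theran]\label{thm:CGT}
Let $G$ have $p\geq d+2$ vertices and be generically globally rigid in $\R^d$. There is a nonempty open set of configurations in $(\R^d)^p$, each of which admits a positive semidefinite $p\times p$ matrix $\Omega$ of rank $p-d-1$ that vanishes at the non-edges of $G$ and annihilates both the all-ones vector and the $d$ coordinate vectors of the configuration.
\end{theorem}

The statement also holds for $d=0$ and connected $G$, with $\Omega$ the graph Laplacian.

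\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
For (2), apply Lemma~\ref{lem:sparse} and Proposition~\ref{prop:generic} to $G^{\leftrightarrow}$ and $H^{\leftrightarrow}$. From the stated sample sizes on, almost every $Y$ has no zero block of large type, or of weakly large type, respectively. The cones $\PD(G)$ and $\PD(H)$ are closed in $\PD_p$ and $\PD_q$. So Lemma~\ref{lem:square} and Proposition~\ref{prop:bounded} give the result.

For (1), note that $p\geq m+1$, and let $y_\nu\in\R^p$ be the first column of $Y_\nu$. Consider the data for which $D={\rm diag}(y_1)$ is invertible and the configuration with coordinate vectors $D^{-1}y_2,\dots,D^{-1}y_m$ lies in the open set of Theorem~\ref{thm:CGT}, with $d=m-1$. These data form a nonempty open set. The matrix $A_0=D^{-1}\Omega D^{-1}$ has rank $p-m$ and annihilates every $y_\nu$. Put $A_t=tA_0+{\rm Id}$ and $B_t={\rm diag}(1,t^{-1},\dots,t^{-1})$. As $t\to\infty$, the value $\varphi_Y(A_t,B_t)$ stays bounded, while
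$$
q\log\det A_t+p\log\det B_t=(p-mq)\log t+O(1)\to\infty.\qedhere
$$
\end{proof}

\section{Complexity of the threshold}\label{sec:hard}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Theorem~\ref{thm:rank}, we have $\mlt_b>1$ exactly when some large pair is $1$-solvable. A certificate consists of the pair and a point $z$ at which $\Phi_z$ is surjective. For acyclic graphs, the bases used to give coordinates on $Z$ are unitriangular. So the maximal minors of $\Phi_z$ are polynomials in these coordinates, of degree polynomial in $p$ and $q$. A nonzero polynomial of degree $N$ is nonzero at some point with coordinates in $\{0,\dots,N\}$. Hence the problem is in NP.

For hardness, we reduce from the problem of deciding whether an undirected graph $\Gamma$ with $n$ vertices and $e\geq1$ edges has an independent set of size $t\leq n$. Put $c=n-t+1$. Adding an isolated vertex and increasing $t$ by one changes neither the answer nor $c$. So we may assume $t\geq2c+2$. Let $q=\max\{t+3,n+e\}$ and $p=cq$.

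The graph $G$ has the vertices of $\Gamma$ as its sources. Each of its other $p-n\geq e$ vertices has as parents the two ends of an edge of $\Gamma$, and every edge is used at least once. In $H$, the vertex $q$ has parents $1,\dots,t$, and no other vertex has a parent.

Suppose $T$ is an independent set of size $t$. Let $I$ consist of $T$ and all non-sources, and let $J=\{q\}$. Then $a=c-1<p/q$, so the pair is large. Every non-source has a parent outside $I$, and $\sigma_q=t$. So Proposition~\ref{prop:sufficient} applies with $m=1$, taking $h=0$ on $T$ and $h=1$ elsewhere.

Conversely, let $(I,J)$ be large and $1$-solvable, so that $a<cs$. Apply Proposition~\ref{prop:necessary} with $J'=J$ and $I'=\{i\in I\ |\ \rho_i<s\}$. We obtain
\begin{equation}\label{eq:budget}
\sum_{i\in I}\max\{s-\rho_i,0\}\leq\sum_{j\in J}\sigma_j\leq t,
\end{equation}
which also holds if $I'$ is empty. Here $\rho_i=0$ for sources, and $\rho_i\leq2$ for all $i$. We rule out $s\geq2$.
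\begin{itemize}
\item If $s=q$, then all $\sigma_j$ vanish, while the left side of \eqref{eq:budget} is positive.
\item If $3\leq s<q$, then $r>c(q-s)$. So the left side exceeds $(q-s)(s-2)\geq q-3\geq t$.
\item If $s=2$, then $I$ contains at most $t/2$ sources. So $a\geq n-t/2=c-1+t/2\geq2c$, contradicting $a<cs$.
\end{itemize}
Thus $s=1$ and $a\leq n-t$, so $I$ contains at least $t$ sources. By \eqref{eq:budget}, it contains exactly $t$, and all its other vertices have $\rho_i\geq1$. The remaining $n-t$ sources make up the whole complement of $I$. Hence every non-source lies in $I$ and has a parent outside $I$. This says that the $t$ sources in $I$ are independent in $\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKRS} C.~Am\'endola, K.~Kohn, P.~Reichenbach and A.~Seigal, {\it Invariant theory and scaling algorithms for maximum likelihood estimation}, SIAM J. Appl. Algebra Geom.~{\bf 5} (2021), 304--337.

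\bibitem{BDGNST} D.~I.~Bernstein, S.~Dewar, S.~J.~Gortler, A.~Nixon, M.~Sitharam and L.~Theran, {\it Maximum likelihood thresholds via graph rigidity}, Ann. Appl. Probab.~{\bf 34} (2024), 3288--3319.

\bibitem{BCT} G.~Bresler, D.~Cartwright and D.~Tse, {\it Feasibility of interference alignment for the MIMO interference channel}, IEEE Trans. Inform. Theory~{\bf 60} (2014), 5573--5586.

\bibitem{CGT} R.~Connelly, S.~J.~Gortler and L.~Theran, {\it Generically globally rigid graphs have generic universally rigid frameworks}, Combinatorica~{\bf 40} (2020), 1--37.

\bibitem{DM} H.~Derksen and V.~Makam, {\it Maximum likelihood estimation for matrix normal models via quiver representations}, SIAM J. Appl. Algebra Geom.~{\bf 5} (2021), 338--365.

\bibitem{DFKP} M.~Drton, C.~Fox, A.~K\"aufl and G.~Pouliot, {\it The maximum likelihood threshold of a path diagram}, Ann. Statist.~{\bf 47} (2019), 1536--1553.

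\bibitem{DKH} M.~Drton, S.~Kuriki and P.~Hoff, {\it Existence and uniqueness of the Kronecker covariance MLE}, Ann. Statist.~{\bf 49} (2021), 2721--2754.

\bibitem{FM} C.~Franks and V.~Makam, {\it iPCA and stability of star quivers}, {\tt arXiv:2302.09658}, 2023.

\bibitem{Gale} D.~Gale, {\it A theorem on flows in networks}, Pacific J. Math.~{\bf 7} (1957), 1073--1082.

\bibitem{GS} E.~Gross and S.~Sullivant, {\it The maximum likelihood threshold of a graph}, Bernoulli~{\bf 24} (2018), 386--407.

\bibitem{IP} A.~W.~Ingleton and M.~J.~Piff, {\it Gammoids and transversal matroids}, J. Combin. Theory Ser. B~{\bf 15} (1973), 51--68.

\bibitem{KNN} G.~Kalai, E.~Nevo and I.~Novik, {\it Bipartite rigidity}, Trans. Amer. Math. Soc.~{\bf 368} (2016), 5515--5545.

\bibitem{King} A.~D.~King, {\it Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford~{\bf 45} (1994), 515--530.

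\bibitem{Lauritzen} S.~L.~Lauritzen, {\it Graphical models}, Oxford University Press, 1996.

\bibitem{LT} C.~Leng and C.~Y.~Tang, {\it Sparse matrix graphical models}, J. Amer. Statist. Assoc.~{\bf 107} (2012), 1187--1200.

\bibitem{Lindstrom} B.~Lindstr\"om, {\it On the vector representations of induced matroids}, Bull. London Math. Soc.~{\bf 5} (1973), 85--90.

\bibitem{Ros} B.~Ro\'s, F.~Bijma, J.~C.~de Munck and M.~C.~M.~de Gunst, {\it Existence and uniqueness of the maximum likelihood estimator for models with a Kronecker product covariance structure}, J. Multivariate Anal.~{\bf 143} (2016), 345--361.

\bibitem{Schofield} A.~Schofield, {\it General representations of quivers}, Proc. London Math. Soc.~{\bf 65} (1992), 46--64.

\bibitem{ST} I.~Soloveychik and D.~Trushin, {\it Gaussian and robust Kronecker product covariance estimation: existence and uniqueness}, J. Multivariate Anal.~{\bf 149} (2016), 92--113.

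\bibitem{Uhler} C.~Uhler, {\it Geometry of maximum likelihood estimation in Gaussian graphical models}, Ann. Statist.~{\bf 40} (2012), 238--261.

\bibitem{Vecchia} A.~V.~Vecchia, {\it Estimation and model identification for continuous spatial processes}, J. Roy. Statist. Soc. Ser. B~{\bf 50} (1988), 297--312.

\bibitem{WW} H.~Wang and M.~West, {\it Bayesian analysis of matrix normal graphical models}, Biometrika~{\bf 96} (2009), 821--834.

\bibitem{YL} J.~Yin and H.~Li, {\it Model selection and estimation in the matrix normal graphical model}, J. Multivariate Anal.~{\bf 107} (2012), 119--140.

\bibitem{Zhou} S.~Zhou, {\it Gemini: graph estimation with matrix variate normal instances}, Ann. Statist.~{\bf 42} (2014), 532--562.

\end{thebibliography}
\end{document}
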